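\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Lagrangian intersections along compact sets]{Lagrangian intersections along compact sets are classified by critical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian intersections, contact equivalence, d-critical loci, generating functions}
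\subjclass[2020]{53D12, 58K40, 58K05, 37J20}

\begin{abstract}
Golubitsky, Guillemin and Offen classified pairs of Lagrangian submanifolds near an isolated intersection point by function germs. We classify such pairs near an arbitrary compact subset of their intersection. The complete invariant is the system of local generating functions modulo the square of their Jacobian ideal, a smooth version of Joyce's d-critical structure. A diffeomorphism between the first members of two pairs extends to a symplectic equivalence exactly when it preserves this structure, and every such structure occurs. A single generating function exists after stabilisation if and only if a map to $U/O$ is null-homotopic, and it is then unique up to stable right equivalence with variable quadratic forms. For this we show that a smooth closed 1-form is exact near every compact set of its zeros. The extension theorem is also proved with parameters and compact symmetry groups.
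\end{abstract}

\maketitle

\section{Introduction}

The critical points of a function $f$ on a manifold $X$ are the points in which two Lagrangian submanifolds of $T^*X$ meet, namely the zero section and the graph of $\dd f$. Near a common point, every pair $X,\Lambda$ of Lagrangian submanifolds has this form, and $f$ is called a \emph{local generating function}. This links singularity theory to the following classification problem. All manifolds and maps are of class $C^\infty$ unless stated otherwise.

\begin{definition}[contact problem along a compact set]
A \emph{contact problem} $(X,\Lambda,K)$ consists of Lagrangian submanifolds $X,\Lambda$ of a symplectic manifold $(Z,\omega)$ and a compact set $K\subset X\cap\Lambda$. A \emph{contact equivalence} to a problem $(X',\Lambda',K')$ in $Z'$ is a germ along $K$ of a symplectomorphism which maps $K$ onto $K'$ and the germs of $X,\Lambda$ onto those of $X',\Lambda'$.
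\end{definition}

For a single point $K$ the problem was solved by Golubitsky and Guillemin \cite{GG} in the tangential case and by Offen without tangency.

\begin{theorem}[{\cite[Theorem 1.2]{Offen}}]\label{thm:Offen}
Let $z\in X\cap \Lambda$ and $z'\in X'\cap\Lambda'$ be isolated intersection points, and let $\dim Z=\dim Z'$. Then $(X,\Lambda,\{z\})$ and $(X',\Lambda',\{z'\})$ are contact equivalent if and only if their local generating functions, normalised to vanish at $z$ and $z'$, agree up to a change of coordinates after adding nondegenerate quadratic forms in new variables.
\end{theorem}

Intersections need not be isolated. For instance, the solutions of a Hamiltonian boundary value problem with a continuous symmetry come in orbits. Po\'zniak \cite{Pozniak} found a normal form along a clean intersection, and Auyeung \cite{Auyeung} studied the Floer homology of some more degenerate intersections. We solve the classification problem for every compact set $K$, without a hypothesis on the set or on the way in which $X$ and $\Lambda$ meet. In particular, $K$ may be the whole intersection of two closed Lagrangian submanifolds.

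For a function germ $f$, let $J_f$ be the ideal generated by its first partial derivatives.

\begin{definition}[critical structure]
For germs $f,g$ with a critical point at $z\in X$ write $f\sim_z g$ if
\[
J_f=J_g\quad\text{and}\quad f-g\in \R+J_f^2 .
\]
A \emph{critical structure} $s$ on $(X,K)$ assigns a $\sim_z$-class $s_z$ to each $z\in K$, in such a way that locally on $K$ these classes are represented by a single function.
\end{definition}

This is an embedded, smooth version of Joyce's notion of a d-critical locus \cite{Joyce}. The local generating functions of a contact problem define a critical structure (Lemma \ref{lem:invariant}). Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $(X,\Lambda,K)$ and $(X',\Lambda',K')$ be contact problems with critical structures $s$ and $s'$. A germ of a diffeomorphism $h\colon (X,K)\to(X',K')$ with $h(K)=K'$ extends to a contact equivalence if and only if $h^*s'=s$.
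\item For every manifold $X$ and compact set $K\subset X$, each critical structure on $(X,K)$ is induced by a Lagrangian submanifold $\Lambda\subset T^*X$.
\end{enumerate}
Thus contact problems up to contact equivalence are in bijection with triples $(X,K,s)$ up to germs of diffeomorphisms.
\end{theorem}

Theorem \ref{thm:Offen} and Po\'zniak's normal form are recovered in Remarks \ref{rem:point} and \ref{rem:clean}. Even for a point, part (1) says more than Theorem \ref{thm:Offen}, since it determines which diffeomorphisms extend. In general the critical structure cannot be replaced by one function.

\begin{example}\label{ex:Moebius}
Let $Z=T^*S^1\times\C$ have coordinates $t\in\R/2\pi\Z$, $\tau$, $w=x+i\xi$ and the form $\dd\tau\wedge\dd t+\dd\xi\wedge\dd x$. The Lagrangian submanifolds
\[
X=\{\tau=0,\ \xi=0\},\qquad \Lambda=\{(t,\tfrac14a^2,ae^{it/2}) \mid t,a\in\R\}
\]
meet exactly in the circle $K=\{\tau=0,\ w=0\}$. Here $X$ is an annulus and $\Lambda$ is a M\"obius band with core $K$. Hence $\Lambda$ is not a graph over $X$ near $K$ for any fibration of $Z$.
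\end{example}

We determine precisely how much of the correspondence with functions survives. The \emph{stabilisations} of $(X,\Lambda,K)$ are the problems $(X\times\R^k,\Lambda\times i\R^k,K\times 0)$ in $Z\times\C^k$. Two problems are \emph{stably contact equivalent} if they have contact equivalent stabilisations. A function $f$ defined near $K$ in $X$ is a \emph{generating function} if the identity of $X$ extends to a contact equivalence with $(X,\operatorname{graph}\dd f,K)$. Comparing $T\Lambda$ with $TX$ gives a homotopy class of maps $K\to U/O$, the \emph{Gauss class} (Definition \ref{def:Gauss}).

\begin{definition}[stable right equivalence along compact sets]\label{def:stableright}
Let $f,f'$ be function germs along compact sets $K\subset X$, $K'\subset X'$ of critical points. They are \emph{stably right equivalent} if there are smooth families $Q_x(u)$, $Q'_{x'}(u')$ of nondegenerate quadratic forms on $\R^k$, $\R^{k'}$ and a germ of a diffeomorphism $h$ from $X\times\R^k$ to $X'\times\R^{k'}$, mapping $K\times0$ onto $K'\times 0$, such that $(f'+Q')\circ h-(f+Q)$ is locally constant.
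\end{definition}

\begin{theorem}\label{thm:functions}
\leavevmode
\begin{enumerate}
\item A contact problem has a stabilisation with a generating function if and only if its Gauss class is trivial.
\item Two problems with generating functions are stably contact equivalent if and only if these functions are stably right equivalent.
\end{enumerate}
Thus stable classes of contact problems with trivial Gauss class are in bijection with stable right equivalence classes of function germs along compact sets of critical points.
\end{theorem}

Three difficulties arise which are absent at a point.
\begin{itemize}
\item The dimension of $T_zX\cap T_z\Lambda$ may jump along $K$, so the splitting lemma, on which \cite{Offen} rests, is unavailable. We replace it by two constructions whose defining conditions are affine and can therefore be solved with partitions of unity.
\item A graph over $X$ is given by a closed 1-form, which might have periods in every neighbourhood of $K$. Farber, Kappeler, Latschev and Zehnder exclude this for integral classes and for Euclidean neighbourhood retracts \cite[Lemmas 1 and 2]{FKLZ}. Proposition \ref{prop:exact} excludes it for all classes and all compact sets.
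\item Vector bundles over $K$ may be nontrivial. Over a closed manifold every Gauss class occurs (Proposition \ref{prop:allclasses}). Moreover, constant quadratic forms do not suffice, and stabilisations cannot be cancelled (Example \ref{ex:sharp}).
\end{itemize}

Two other lines of work are close to ours. Algebraic and complex analytic Lagrangian intersections carry d-critical structures by \cite{BBJ,Bussi}. In those settings, local presentations as critical loci are compared up to quadratic forms in \cite{Joyce,HHR}, and Joyce points out that the derived object can be recovered from the d-critical locus locally, while global recovery may fail. Theorem \ref{thm:main} shows that in the smooth category the embedded structure recovers the entire pair along $K$. Secondly, the homotopy theoretic part of Theorem \ref{thm:functions}(1) is a variant of the theorem of Giroux and Latour \cite{Giroux,Latour}; see \cite{CS} for recent developments. That theorem concerns generating families with respect to a fixed cotangent fibration, whereas we fix a second Lagrangian submanifold and no fibration.

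Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:functions} proves Theorem \ref{thm:functions}. Parameters and symmetries are added in Section \ref{sec:param}. In Section \ref{sec:conclusion} we give an intrinsic stable classification, valid for every Gauss class, and an application to boundary value problems.

\section{Contact problems and critical structures}\label{sec:main}

We give $T^*X$ the form $\omega=\dd\lambda$, where $\lambda=\sum\xi_j\dd x^j$, and write Hamilton's equations as $\dot x=\partial_\xi H$, $\dot\xi=-\partial_xH$. We identify $T^*\R^k$ with $\C^k$ by $x+i\xi$. A \emph{cotangent bundle structure} over a Lagrangian submanifold $Y$ is a symplectic identification of a neighbourhood of $Y$ with a neighbourhood of the zero section of $T^*Y$ which is the identity on $Y$. Such structures exist by Weinstein's theorem, also equivariantly for a compact group \cite{Weinstein}. We shrink neighbourhoods of $K$ freely.

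The ideal of germs vanishing on a submanifold $Y$ is denoted by $\cI_Y$. For a function defined near $K$, membership in an ideal refers to its germs at all points of $K$. We use the standard fact that a section of a sheaf over a compact subset of a manifold extends to a neighbourhood \cite[Th\'eor\`eme II.3.3.1]{Godement}, in the following form.
\begin{itemize}
\item[(E)] Suppose that a germ of a function, or of a submanifold, is given at each point of $K$, and that locally on $K$ these germs have a common representative. Then they have a common representative near $K$.
\end{itemize}
The hypothesis holds, in particular, if $K$ is a finite union of compact sets on each of which there is a common representative.

\subsection{The invariant}

At a point $z$ of the zero section we have $T_z(T^*X)=T_zX\oplus T_z^*X$. A symmetric tensor $A\in S^2T_zX$ defines the shear
\[
\sigma_A(v,\xi)=(v+A\xi,\xi).
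\]
In local coordinates a constant shear is a symplectomorphism fixing $X$ pointwise. Finitely many Lagrangian subspaces have a common Lagrangian complement. Hence one shear makes any finite number of Lagrangian submanifolds through $z$ transverse to the fibre at $z$. In particular, local generating functions exist.

\begin{definition}[intersection ideal and action form]
The \emph{intersection ideal} of $(X,\Lambda,K)$ is the ideal $I=\cI_\Lambda|_X$ of germs on $X$. An \emph{action form} is the pullback $\theta$ of $-\beta$ to $X$, where $\beta$ is a primitive of $\omega$ near $K$ which vanishes, as a covector on $Z$, at all points of $\Lambda$.
\end{definition}

The canonical 1-form of a cotangent bundle structure over $\Lambda$ is such a primitive. Action forms are closed because $X$ is Lagrangian. The next lemma is essentially \cite[Lemma 3.1]{GG}.

\begin{lemma}\label{lem:invariant}
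\leavevmode
\begin{enumerate}
\item Two action forms of a contact problem differ by $\dd b$ with $b\in I^2$.
\item A local generating function $f$ at $z\in K$ satisfies $J_f=I$ and $\theta-\dd f\in\dd(I^2)$ at $z$. Hence the local generating functions define a critical structure, which is preserved by contact equivalences.
\item If $(X,\Lambda_0,K)$ and $(X,\Lambda_1,K)$ have the same critical structure, then
\begin{equation}\label{eq:hyp}
I_0=I_1=:I\quad\text{and}\quad \theta_1-\theta_0=\dd b\ \text{ near $K$ for some } b\in I^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of two choices of $\beta$ is closed and vanishes at the points of $\Lambda$. On a tubular neighbourhood of $\Lambda$ it has a primitive which vanishes on $\Lambda$ together with its differential. This primitive lies in $\cI_\Lambda^2$, and restriction to $X$ gives (1).

If $\Lambda$ is the graph of $\dd f$ near $z$, then $\cI_\Lambda$ is generated by the functions $\xi_j-\partial_jf$, so $I=J_f$. With $\pi$ the bundle projection, $\beta=\lambda-\pi^*\dd f$ gives the action form $\dd f$. Now (2) follows from (1) applied to $\{z\}$.

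In (3), part (2) shows that $\theta_1-\theta_0$ has a primitive in $I^2$ at each $z\in K$. It is the unique primitive which vanishes at $z$, and a representative of it lies in $I^2$ at nearby points of $K$ as well. So (E) applies.
\end{proof}

\begin{lemma}\label{lem:Hessian}
Let $f,g$ be germs on $\R^n$ at a common critical point $z$, with Hessian matrices $F,\tilde F$ at $z$. Suppose that $J_f=J_g$ and
\[
g=f+\mathrm{const}+\tfrac12\nabla f^\top M\,\nabla f
\]
for a symmetric matrix function $M$. Then, at $z$, we have $\tilde F=F+FMF$, and $\Id+FM$ and its transpose $\Id+MF$ are invertible.
\end{lemma}

\begin{proof}
The formula follows by differentiating twice. The kernel of $F$ is the common kernel of the differentials at $z$ of the elements of $J_f$, so $\ker F=\ker\tilde F$. Suppose $(\Id+FM)v=0$ and put $w=-Mv$. Then $v=Fw$ and $\tilde Fw=(\Id+FM)v=0$. Hence $v=Fw=0$.
\end{proof}

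\subsection{Uniqueness and existence}

Consider compactly supported, time dependent Hamiltonians on $T^*X$ which vanish on $X$ together with their differentials. We call a finite composition of their time-one maps \emph{admissible}. Admissible maps are symplectomorphisms of $T^*X$ which fix $X$ pointwise. Therefore they change neither the critical structure of a problem nor the validity of \eqref{eq:hyp}.

For a section $A$ of $S^2TX$, let $\Phi_A$ be the time-one map of $\frac12A_x(\xi,\xi)$, cut off outside a neighbourhood of $K$. It is admissible, and its derivative at $z\in K$ is $\sigma_{A(z)}$.

\begin{lemma}\label{lem:step1}
Let $\Lambda_0,\Lambda_1\subset T^*X$ induce the same critical structure on $(X,K)$. Then there is a section $A$ such that $\Phi_A(\Lambda_0)$ is tangent to $\Lambda_1$ at every point of $K$.
\end{lemma}

\begin{proof}
We need a smooth section $A$ with
\begin{equation}\label{eq:shear}
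\sigma_{A(z)}T_z\Lambda_0=T_z\Lambda_1\qquad\text{for all }z\in K .
\end{equation}
Since $\sigma_A\sigma_B=\sigma_{A+B}$, two solutions at $z$ differ by a tensor $B$ such that $\sigma_B$ preserves $T_z\Lambda_0$. This means that $(B\xi,0)\in T_z\Lambda_0$ for all $(v,\xi)\in T_z\Lambda_0$, which is a linear condition on $B$. So the solutions at $z$ form an affine space. By a partition of unity it suffices to solve \eqref{eq:shear} smoothly near a given point of $K$.

Shears commute with each other. After applying a constant shear in local coordinates, we may therefore assume that $\Lambda_0$ and $\Lambda_1$ are the graphs of $\dd f$ and $\dd g$. By hypothesis there is a smooth $M$ such that Lemma \ref{lem:Hessian} applies at all nearby points of $K$. With $F$ the Hessian matrix of $f$, put
\[
A=-(\Id+MF)^{-1}M=-M(\Id+FM)^{-1}.
\]
This is smooth and symmetric near the given point, and $\Id+AF=(\Id+MF)^{-1}$. At points of $K$ it follows that $\tilde F(\Id+AF)=F$. Hence $\sigma_A$ maps the graph of $F$ onto the graph of $\tilde F$.
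\end{proof}

The second step is a Hamiltonian form of the homotopy method used in \cite{GG,Offen}.

\begin{lemma}\label{lem:step2}
Let $\Lambda_0,\Lambda_1\subset T^*X$ satisfy \eqref{eq:hyp} and be tangent at every point of $K$. Then an admissible map sends the germ of $\Lambda_0$ along $K$ to that of $\Lambda_1$.
\end{lemma}

\begin{proof}
Choose a cotangent bundle structure over $\Lambda_0$, with projection $\rho$ and canonical 1-form $\beta$. By tangency, $\Lambda_1$ is near $K$ the graph of a closed 1-form $\gamma$ on $\Lambda_0$ whose 1-jet vanishes on $K$. Let $\Lambda_t$ be the graph of $t\gamma$, for $0\le t\le1$.

\emph{A primitive of $\gamma$.} We compute $\theta_0$ from $\beta$ and $\theta_1$ from $\beta-\rho^*\gamma$. By \eqref{eq:hyp} and Lemma \ref{lem:invariant}(1), the pullback of $\rho^*\gamma$ to $X$ equals $\dd b$ with $b\in I^2$. Integration along the fibres of $T^*X$ gives a function $\Psi$ near $K$ with $\dd\Psi=\rho^*\gamma$ and $\Psi|_X=b$. Put $\psi=\Psi|_{\Lambda_0}$, so that $\gamma=\dd\psi$.

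Let $\cJ$ be the ideal of germs on $T^*X$ whose restriction to $X$ lies in $I$. Then
\[
\cJ=\cI_X+\cI_{\Lambda_0}=\cI_X+\cI_{\Lambda_1}.
\]
The coefficients of $\dd\Psi=\beta-(\beta-\rho^*\gamma)$ lie in $\cI_{\Lambda_0}+\cI_{\Lambda_1}\subset\cJ$. By Taylor's formula,
\[
\Psi(x,\xi)\equiv b(x)+\sum_j\xi_j\,\partial_{\xi_j}\Psi(x,0)\pmod{\cI_X^2},
\]
so $\Psi\in\cJ^2$. Restricting to $\Lambda_0$, we obtain
\begin{equation}\label{eq:psi}
\psi\in(\cI_X|_{\Lambda_0})^2 .
\end{equation}

\emph{Local Hamiltonians.} Fix $z\in K$ and canonical coordinates $(y,\eta)$ over $\Lambda_0$ near $z$. Regard the column $\xi$ of momenta of $T^*X$ as a function of $(y,\eta)$, and put
\[
a_t(y)=\xi(y,t\nabla\psi(y)),\qquad D_1=\partial_y\xi(z),\qquad D_2=\partial_\eta\xi(z).
\]
The components of $a_0$ generate $\cI_X|_{\Lambda_0}$. By \eqref{eq:psi} we can write $\psi=\frac12a_0^\top Sa_0$ with a symmetric matrix function $S(y)$. Differentiation gives $\nabla\psi=Pa_0$, where $P$ is smooth and $P(z)=D_1^\top S(z)$. Consequently
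\[
a_t=B_ta_0,\qquad B_t(y)=\Id+\Big(\int_0^t\partial_\eta\xi(y,r\nabla\psi(y))\,\dd r\Big)P(y),
\]
and $B_t(z)=\Id+tD_2D_1^\top S(z)$.

The Hessian matrix of $\psi$ at $z$ is $D_1^\top S(z)D_1$, and it vanishes by tangency. Since the functions $\xi_j$ Poisson commute, $D_2D_1^\top=D_1D_2^\top$. Therefore, at $z$,
\[
(D_2D_1^\top S)^2=D_2\,(D_1^\top SD_1)\,D_2^\top S=0 .
\]
Thus $B_t$ is invertible on a neighbourhood of $z$ for all $t\in[0,1]$. The function
\[
H^z_t=-\tfrac12\,\xi^\top B_t(y)^{-\top}S(y)B_t(y)^{-1}\xi
\]
lies in $\cI_X^2$. On $\Lambda_t$ we have $\xi=a_t$, and hence $H^z_t=-\psi\circ\rho$.

\emph{The isotopy.} A partition of unity combines finitely many $H_t^z$ into a compactly supported Hamiltonian $H_t$ which equals $-\psi\circ\rho$ on $\Lambda_t$ near $K$. It satisfies
\begin{equation}\label{eq:H}
H_t\in\cI_X^2,\qquad \dd H_t+\rho^*\gamma\ \text{ pulls back to zero on $\Lambda_t$ near $K$.}
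\end{equation}
The flow of $-\psi\circ\rho$ carries $\Lambda_0$ to $\Lambda_t$. By \eqref{eq:H}, the Hamiltonian vector fields of $H_t$ and $-\psi\circ\rho$ differ along $\Lambda_t$ by a field tangent to $\Lambda_t$. The flow of $H_t$ fixes $K$, so it too carries the germ of $\Lambda_0$ along $K$ to that of $\Lambda_t$.
\end{proof}

Lemmas \ref{lem:invariant}, \ref{lem:step1} and \ref{lem:step2} together give the following.

\begin{proposition}\label{prop:unique}
If $\Lambda_0,\Lambda_1\subset T^*X$ induce the same critical structure on $(X,K)$, then an admissible map sends the germ of $\Lambda_0$ along $K$ to that of $\Lambda_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The condition is necessary by Lemma \ref{lem:invariant}. Conversely, cotangent bundle structures over $X$ and $X'$ and the cotangent lift of $h$ reduce the claim to the case $Z=Z'=T^*X$, $h=\mathrm{id}$. This is Proposition \ref{prop:unique}.

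(2) Write $K$ as a finite union of compact sets on each of which $s$ is represented by one function. Along such a set, the graph of the differential of that function induces $s$. By induction it suffices to treat $K=K_0\cup K_1$, where $K_j$ is compact and $\Lambda_j$ induces $s$ along $K_j$. Proposition \ref{prop:unique} for $K_0\cap K_1$ gives an admissible map $\Phi$ such that $\Phi(\Lambda_0)$ and $\Lambda_1$ have the same germs at the points of $K_0\cap K_1$. As $\Phi$ is defined on all of $T^*X$ and fixes $X$ pointwise, $\Phi(\Lambda_0)$ still induces $s$ along $K_0$. By (E), the germs of $\Phi(\Lambda_0)$ along $K_0$ and of $\Lambda_1$ along $K_1$ come from one Lagrangian submanifold near $K$.
\end{proof}

\begin{remark}\label{rem:clean}
If $X$ and $\Lambda$ meet cleanly along a closed submanifold $K$, then $I=\cI_K$ and every local generating function lies in $\R+\cI_K^2$. The critical structure then depends only on $(X,K)$. Hence $\Lambda$ is equivalent to the conormal bundle of $K$, which is Po\'zniak's normal form.
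\end{remark}

\section{Generating functions along compact sets}\label{sec:functions}

\subsection{Closed 1-forms near their zeros}

We use Yomdin's quantitative Sard theorem \cite{Yomdin}: the critical values of a $C^k$ function on a closed ball in $\R^n$ can be covered by $O(\delta^{-n/k})$ intervals of length $\delta$, as $\delta\to0$. For a smooth function this number is $O(\delta^{-\epsilon})$ for every $\epsilon>0$. The count of cycles below is in the spirit of the box dimension estimates for $\alpha\beta$-sets in \cite{FengXiong}.

\begin{proposition}\label{prop:exact}
A smooth closed 1-form $\theta$ which vanishes at every point of a compact set $K$ is exact on a neighbourhood of $K$.
\end{proposition}

\begin{proof}
Write $K=K_1\cup\dots\cup K_m$, where each $K_i$ is compact and lies in a small geodesically convex ball on which $\theta=\dd f_i$. If $K_i$ meets $K_j$, then $f_i-f_j$ is a constant $c_{ij}$ on the intersection of the two balls. Take a real vector space with one basis vector $e_{ij}$ for each such pair with $i<j$. Put $e_{ji}=-e_{ij}$ and $e_{ii}=0$, and define a linear form $c$ by $c(e_{ij})=c_{ij}$.

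For $\delta=2^{-\nu}$ and $a\in\Z$ consider the compact sets
\[
K_{i,a}=\{x\in K_i\mid a\delta\le f_i(x)\le(a+1)\delta\}.
\]
Let $N_\nu$ be the number of pairs $(i,a)$ for which this set is nonempty. Since $f_i(K_i)$ consists of critical values, $N_\nu=O(\delta^{-\epsilon})$ for every $\epsilon>0$.

A \emph{cycle} of length $\ell$ is a sequence $(i_0,a_0),\dots,(i_\ell,a_\ell)=(i_0,a_0)$ such that the sets belonging to consecutive terms meet. Its \emph{vector} is $e=\sum_{r=1}^\ell e_{i_{r-1}i_r}$, which has integer coordinates. If $K_{i,a}$ meets $K_{j,a'}$, then $|c_{ij}-(a-a')\delta|\le\delta$. Summation over the cycle gives
\begin{equation}\label{eq:cycle}
\|e\|_\infty\le\ell,\qquad |c(e)|\le\ell\delta .
\end{equation}

Let $V_\nu$ be the span of the vectors of all cycles at scale $2^{-\nu}$. The substitution $(i,a)\mapsto(i,\lfloor a/2\rfloor)$ shows that $V_{\nu+1}\subset V_\nu$. So $V_\nu$ equals a fixed space $V$, of dimension $d$ say, for all large $\nu$. We claim that $c$ vanishes on $V$, and may assume $d\geq1$.

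A cycle longer than $N_\nu$ splits at a repeated term into two shorter cycles. Hence, for large $\nu$, the space $V$ has a basis $v_1,\dots,v_d$ of vectors of cycles of length at most $N_\nu$. Some $d\times d$ minor of this basis is a nonzero integer. By Cramer's rule, each $v\in V$ can be written as $\sum t_jv_j$ with $|t_j|\le d!\,N_\nu^{d-1}\|v\|_\infty$. Then \eqref{eq:cycle} gives
\[
|c(v)|\le d\cdot d!\,N_\nu^{d}\,\delta\,\|v\|_\infty .
\]
The right hand side tends to zero as $\nu\to\infty$, which proves the claim.

Fix a large $\nu$. The numbers $c_{ij}$ sum to zero along every cycle, so there are constants $\kappa_{i,a}$ with $\kappa_{i,a}-\kappa_{j,a'}=c_{ij}$ whenever $K_{i,a}$ meets $K_{j,a'}$. The germs of $f_i-\kappa_{i,a}$ at the points of $K_{i,a}$ therefore agree on overlaps. By (E) they define a primitive of $\theta$ near $K$.
\end{proof}

\subsection{Existence}

Vector bundles over $K$ are understood to be continuous. We regard $U/O$ as the union of the Lagrangian Grassmannians of the spaces $\C^N$ under the inclusions $L\mapsto L\oplus i\R$.

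\begin{definition}[Gauss class]\label{def:Gauss}
Put $V=TZ|_K$, $L=TX|_K$ and $L'=T\Lambda|_K$. A compatible complex structure identifies $V$ with the complexification $L_\C$. Choose a Euclidean bundle $E$ and an isometric trivialisation $L\oplus E\cong K\times\R^N$. The Lagrangian subbundle $L'\oplus iE$ of $K\times\C^N$ defines a map $K\to U/O$, whose homotopy class is the \emph{Gauss class}. It is \emph{trivial} if it contains a constant map.
\end{definition}

This is the usual stable Gauss map, and the choices do not matter. Indeed, compatible complex structures form a contractible space, and two choices of $E$ become isomorphic after adding trivial bundles. A change of trivialisation $g\colon K\to O(N)$ acts on $L'\oplus iE\oplus i\R^N$ in the same way as the null-homotopic map $g\oplus g^{-1}$. Stabilising the contact problem does not change the class.

The next lemma is a linear version of Chaperon's method of broken trajectories \cite{Chaperon}.

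\begin{lemma}\label{lem:transversal}
Let $L,L'$ be homotopic Lagrangian subbundles of a symplectic vector bundle $V\to K$. For some $k$, the bundle $V\oplus\C^k$ has a Lagrangian subbundle transverse to both $L\oplus\R^k$ and $L'\oplus i\R^k$.
\end{lemma}

\begin{proof}
Choose a compatible complex structure, a homotopy $L_t$ from $L$ to $L'$, and a fine subdivision $0=t_0<\dots<t_{r+1}=1$. Put $N_{2j}=L_{t_j}$ and $N_{2j+1}=iL_{t_j}$. Consecutive members of the sequence $L=N_0,N_1,\dots,N_{2r+2}=L'$ are transverse.

Let $\tilde V$ be the sum of $2r+1$ copies of $V$, with the form $\omega\oplus(-\omega)\oplus\dots\oplus\omega$. Its Lagrangian subbundle $N_1\oplus\dots\oplus N_{2r+1}$ is transverse to both of the Lagrangian subbundles
\begin{align*}
\tilde L&=\{v_1\in L,\ v_2=v_3,\ \dots,\ v_{2r}=v_{2r+1}\},\\
\tilde L'&=\{v_1=v_2,\ \dots,\ v_{2r-1}=v_{2r},\ v_{2r+1}\in L'\}.
\end{align*}
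The diagonal embedding $V\to\tilde V$ is symplectic. Its symplectic complement is the direct sum of the isotropic subbundles $P=\tilde L\cap\{v_1=0\}$ and $P'=\tilde L'\cap\{v_{2r+1}=0\}$: both lie in that complement, they intersect trivially, and their ranks add up to its rank. With $L$ and $L'$ embedded diagonally, $\tilde L=L\oplus P$ and $\tilde L'=L'\oplus P'$. Thus
\[
(\tilde V,\tilde L,\tilde L')\cong(V,L,L')\oplus(P_\C,P,iP).
\]
Choose $E$ such that $P\oplus E$ is trivial, and add $(E_\C,E,iE)$ with the common transversal $(1+i)E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}(1)]
We use the notation of Definition \ref{def:Gauss}. If there is a generating function, then $L'$ is the graph of its Hessian and hence homotopic to $L$. Rotation deforms $L$ into $iL$, so the Gauss class is trivial. The same argument applies to a stabilisation.

Conversely, let the class be trivial. A homotopy of maps from the compact set $K$ lies in a finite stage of $U/O$. So, for a sufficiently large $E$, the subbundle $L'\oplus iE$ is homotopic to $iL\oplus iE$. Add the subbundle $iL$ of a second copy of $V$ to both, and use $E\oplus L\cong K\times\R^N$. This shows that $L'\oplus i\R^N$ is homotopic to $iL\oplus i\R^N$, and thus to $L\oplus\R^N$.

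By Lemma \ref{lem:transversal} we may assume, after stabilising, that $TX|_K$ and $T\Lambda|_K$ have a common Lagrangian transversal. In a cotangent bundle structure over $X$ it has the form $\{(-A\xi,\xi)\}$ for a continuous section $A$ of $S^2TX|_K$. Transversality is an open condition, so we may take $A$ smooth on $X$. Then $\Phi_A(\Lambda)$ is transverse to the fibres along $K$. Near $K$ it is the graph of a closed 1-form which vanishes on $K$, and this form is exact by Proposition \ref{prop:exact}.
\end{proof}

\begin{proposition}\label{prop:allclasses}
For a closed manifold $K$, every homotopy class of maps $K\to U/O$ is the Gauss class of a contact problem with $X\cap\Lambda=K$.
\end{proposition}

\begin{proof}
Represent the class by a smooth family of Lagrangian subspaces $L_t\subset\C^N$, $t\in K$. Put $Y=K\times\R$ and
\[
\mathcal L=\{(t,r,w)\in Y\times\C^N\mid w\in e^{ir}L_t\}.
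\]
The primitive $\lambda_0=\frac12\sum(\xi_j\dd x^j-x^j\dd\xi_j)$ on $\C^N$ vanishes on the fibres of $\mathcal L\to Y$. So at $(y,w)\in\mathcal L$ its pullback comes from a covector $\alpha(y,w)\in T_y^*Y$, which is quadratic in $w$. In $T^*Y\times\C^N$ let
\[
X=Y\times\R^N,\qquad \Lambda=\{(y,\ r^2\dd r-\alpha(y,w),\ w)\mid (y,w)\in\mathcal L\}.
\]
The form $\lambda+\lambda_0$ pulls back to $r^2\dd r$ on $\Lambda$, so $\Lambda$ is Lagrangian. Since $\alpha(\partial_r)=\lambda_0(iw)=-\frac12|w|^2$, the momentum conjugate to $r$ equals $r^2+\frac12|w|^2$ on $\Lambda$. Hence $X\cap\Lambda=K\times0\times0$. There we have $TX=TY\oplus\R^N$ and $T\Lambda=TY\oplus L_t$. Rotating $TY$ into $iTY$ shows that the Gauss class is the given one.
\end{proof}

\subsection{Uniqueness}

We recall the fibred Morse lemma. Let $R(y,w)$ be a function on a vector bundle which vanishes on the zero section together with its differential, and whose fibrewise Hessian $B_y$ there is nondegenerate. Then a fibre preserving change of coordinates, fixing the zero section, turns $R$ into $\frac12B_y(w,w)$. To see this, write $R=\frac12B_y(T_{y,w}w,w)$ with $T_{y,w}$ self-adjoint for $B_y$ and $T_{y,0}=\Id$, and use the new coordinate $\sqrt{T_{y,w}}\,w$.

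\begin{lemma}\label{lem:twofunctions}
Two functions $f,g$ which represent the same critical structure on $(X,K)$ are stably right equivalent.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:invariant}(3) we may assume $g-f\in J_f^2$, after changing $g$ by a locally constant function. A partition of unity gives a section $M$ of $S^2TX$ with $g=f+\frac12M(\dd f,\dd f)$ near $K$. On the bundle $E=TX\oplus T^*X$ consider
\[
W(x,v,\xi)=f(x)+\langle\dd f_x-\xi,v\rangle+\tfrac12M_x(\xi,\xi).
\]
The substitution $\eta=\xi-\dd f$, $v'=v-\frac12M\eta-M\dd f$ is a diffeomorphism of $E$ which fixes $K$. It turns $W$ into $g(x)-\langle\eta,v'\rangle$.

Next choose a Riemannian metric, put $y=\exp_xv$, and let $w\in E_y$ be the parallel transport of $(v,\xi)$ along the geodesic. The map $(x,v,\xi)\mapsto(y,w)$ fixes the zero section and is a diffeomorphism near it. The function $R=W-f(y)$ vanishes on the zero section together with its differential. At a point of $K$ its fibrewise Hessian is
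\[
\begin{pmatrix}-F&-\Id\\-\Id&M\end{pmatrix},
\]
where $F$ is the Hessian of $f$. A vector $(v,\xi)$ in the kernel satisfies $v=M\xi$ and $(\Id+FM)\xi=0$, so it is zero by Lemma \ref{lem:Hessian}. Near $K$, the fibred Morse lemma turns $W$ into $f(y)+Q_y(w)$ with $Q_y$ nondegenerate.

Thus $f$ and $g$ become right equivalent after adding nondegenerate quadratic forms on $E$. Finally choose a Euclidean bundle $E'$ with $E\oplus E'$ trivial, and add the squared norm on $E'$ to $W$. Both substitutions extend to $E\oplus E'$ and preserve this norm, if the second one acts on $E'$ by parallel transport for a metric connection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}(2)]
A shear maps $i\R^k$ to the graph of $\dd|u|^2$, so a stabilisation of the problem generated by $f$ is generated by $f+|u|^2$. For any nondegenerate family $Q_x(u)$, the Jacobian ideal of $f+Q$ is $(J_f,u)$, and $Q-|u|^2$ lies in its square. Hence $f+Q$ represents the critical structure of this stabilisation. By Theorem \ref{thm:main}, a stable right equivalence therefore extends to a contact equivalence of stabilisations.

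Conversely, a contact equivalence of stabilisations restricts to a diffeomorphism $h$ such that $f+|u|^2$ and $(f'+|u'|^2)\circ h$ represent the same critical structure. By Lemma \ref{lem:twofunctions}, functions of the form $f+|u|^2+Q_{(x,u)}(w)$ and $f'+|u'|^2+Q'_{(x',u')}(w')$ are right equivalent up to a locally constant function. The fibred Morse lemma over $X$ and over $X'$ removes the dependence of $Q$ and $Q'$ on $u$ and $u'$.
\end{proof}

\begin{remark}\label{rem:point}
Let $K$ and $K'$ be points, not necessarily isolated in the intersections. Near a point a family $Q_x$ can be made constant, so Definition \ref{def:stableright} is the classical notion, and Theorem \ref{thm:functions} gives one implication of Theorem \ref{thm:Offen}. For the other, let $f,f'$ be stably right equivalent germs in equally many variables. The splitting lemma and the cancellation law \cite[Theorem 2.1]{Offen} give coordinates in which they are $f_0(x)+Q(u)$ and $f_0(x)+Q'(u)$ with $Q,Q'$ nondegenerate. These have the same critical structure, so Theorem \ref{thm:main} applies.
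\end{remark}

\begin{example}\label{ex:sharp}
Both implications of Theorem \ref{thm:Offen} fail if they are transferred literally to compact sets, even when generating functions exist.

On $S^1\times\C$ the functions $|y|^2$ and $\operatorname{Re}(e^{-it}y^2)$ have the same critical structure along $S^1\times0$, so they generate contact equivalent problems. The negative eigenbundle of the Hessian is zero for the first function and non-orientable for the second. Constant quadratic forms add only trivial bundles, and thus cannot make the functions right equivalent.

The squared fibre norms on $TS^2$ and on $S^2\times\R^2$ become right equivalent after adding one square. The problems which they generate along $S^2$ have the same dimension. They are not contact equivalent, because the normal bundles of $K$ in $X$ have different Euler numbers.
\end{example}

\section{Parameter dependent and symmetric contact problems}\label{sec:param}

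Let a compact Lie group $G$, possibly trivial, act symplectically on $Z$. Consider smooth families of invariant Lagrangian submanifolds $X_\mu,\Lambda_\mu$, with $\mu$ near $0\in\R^l$, and an invariant compact set $K\subset X_0\cap\Lambda_0$. Near $K$, each $X_\mu$ is the graph of an invariant closed 1-form in an equivariant cotangent bundle structure over $X_0$. After translating by this form we may assume $X_\mu=X$.

Germs are now taken in the variables $(\mu,x)$ along $\{0\}\times K$, and $\dd$ does not differentiate in $\mu$.

\begin{definition}[intersection ideal and action form of a family]
The \emph{intersection ideal} $I$ of $(X,(\Lambda_\mu),K)$ is the restriction to $\R^l\times X$ of the ideal of $\bigcup_\mu\{\mu\}\times\Lambda_\mu$. An \emph{action form} is the family of pullbacks $\theta_\mu$ of $-\beta_\mu$ to $X$, where $\beta_\mu$ is a smooth family of primitives of $\omega$ near $K$ and $\beta_\mu$ vanishes at the points of $\Lambda_\mu$.
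\end{definition}

If $\Lambda_\mu$ is the graph of $\gamma_\mu$ in a cotangent bundle structure over $\Lambda_0$, with projection $\rho$ and canonical 1-form $\beta$, we can take $\beta_\mu=\beta-\rho^*\gamma_\mu$. As in Lemma \ref{lem:invariant}(1), integration along the fibres of $\rho$, starting on $\Lambda_\mu$, shows that $\theta_\mu$ is unique up to $\dd b_\mu$ with $b\in I^2$.

\begin{theorem}\label{thm:param}
Let $(X,(\Lambda_\mu),K)$ and $(X',(\Lambda'_\mu),K')$ be two such families. Let $h_\mu$ be a smooth family of equivariant diffeomorphisms from a neighbourhood of $K$ in $X$ onto open subsets of $X'$, with $h_0(K)=K'$. The following are equivalent.
\begin{enumerate}
\item Near $\{0\}\times K$, the family $h_\mu$ extends to a smooth family of equivariant symplectomorphisms which map $\Lambda_\mu$ to $\Lambda_\mu'$.
\item We have $h^*I'=I$ and $h_\mu^*\theta'_\mu-\theta_\mu=\dd b_\mu$ for a function $b\in I^2$ defined near $\{0\}\times K$.
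\end{enumerate}
Without parameters, (2) is equivalent to $h^*s'=s$.
\end{theorem}

\begin{proof}
The last sentence follows from Lemma \ref{lem:invariant}. Condition (1) implies (2) because $I$ and the class of $\theta$ modulo $\dd(I^2)$ are defined invariantly.

Assume (2). Equivariant cotangent bundle structures and the cotangent lifts of $h_\mu$ reduce us to $Z=Z'=T^*X$ and $h_\mu=\mathrm{id}$. At $\mu=0$ the two critical structures agree, so \eqref{eq:shear} has a solution $A$ for the pair $\Lambda_0,\Lambda_0'$. That condition is affine and invariant, so we may average $A$ over $G$. We apply $\Phi_A$, defined with an invariant cut-off, to all $\Lambda_\mu$. This preserves (2) and makes $\Lambda_0$ tangent to $\Lambda_0'$ along $K$.

Translating an equivariant cotangent bundle structure over $\Lambda_0$ gives a smooth family of such structures over the $\Lambda_\mu$. In these, $\Lambda'_\mu$ is the graph of an invariant closed 1-form $\gamma'_\mu$. Now run the proof of Lemma \ref{lem:step2} with $\gamma'_\mu$ in place of $\gamma$ and with ideals of germs in $(\mu,x,\xi)$. The function $b$ is supplied by (2). The derivation of \eqref{eq:psi} and of $a_t=B_ta_0$ uses only fibre integration and Taylor's formula, both of which are smooth in $\mu$. Tangency is needed only at the points $(0,z)$, where it shows that $B_t$ is invertible; it is then invertible for nearby $(\mu,y)$.

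We obtain Hamiltonians $H_{t,\mu}$, smooth in $\mu$, which satisfy \eqref{eq:H}. Since the projections and the forms $\gamma'_\mu$ are compatible with $G$, condition \eqref{eq:H} is affine and invariant. Averaging $H_{t,\mu}$ over $G$ and taking time-one maps proves (1).
\end{proof}

\begin{remark}
With parameters, $b$ must exist near all of $K$, and local primitives in $I^2$ are not enough. In $T^*S^1$ the families $\{\xi=\mu\}$ and $\{\xi=\mu+\mu^2\}$ have $I=(\mu)$, and their action forms differ by $\mu^2\dd t$. They are equivalent near each point of the zero section, but they enclose different areas with it.
\end{remark}

\section{Concluding remarks and application to boundary value problems}\label{sec:conclusion}

\subsection{Stable contact equivalence}

After stabilisation, the only information about $X$ which remains beyond the critical locus is its stable tangent bundle. The following definition expresses an isomorphism of d-critical loci in terms of ambient maps.

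\begin{definition}[isomorphism of critical loci]
A smooth map germ $p\colon(X,K)\to(X',K')$ is an \emph{isomorphism of the critical loci} of two contact problems if there is a germ $p'\colon(X',K')\to(X,K)$ such that
\begin{itemize}
\item $p|_K$ and $p'|_{K'}$ are mutually inverse, $p^*I'\subset I$ and $p'^*I\subset I'$,
\item in local coordinates, $p'\circ p\equiv\mathrm{id}$ modulo $I$ and $p\circ p'\equiv\mathrm{id}$ modulo $I'$,
\item local generating functions satisfy $f'\circ p-f\in\R+I^2$.
\end{itemize}
The dimensions of $X$ and $X'$ may differ.
\end{definition}

\begin{theorem}\label{thm:intrinsic}
Two contact problems are stably contact equivalent if and only if there is an isomorphism $p$ of their critical loci such that $p^*TX'|_K$ and $TX|_K$ become isomorphic after adding trivial bundles.
\end{theorem}

\begin{proof}
Let $h\colon X\times\R^k\to X'\times\R^{k'}$ be the restriction of a contact equivalence of stabilisations. Write $h(x,0)=(p(x),r(x))$, and define $p'$ from $h^{-1}$ in the same way. Restrict the relations
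\[
h^*(I',u')=(I,u),\qquad (f'+|u'|^2)\circ h-f-|u|^2\in\R+(I,u)^2
\]
to $u=0$. This shows that $p^*I'\subset I$, that the components of $r$ lie in $I$, and that $f'\circ p-f\in\R+I^2$. Moreover $h^{-1}(p(x),0)\equiv h^{-1}(p(x),r(x))=(x,0)$ modulo $I$. The remaining conditions follow by symmetry, and $\dd h$ is the required isomorphism of bundles.

Conversely, let $p,p'$ be given, and let $\hat K\subset X\times X'$ be the graph of $p|_K$. Let $\phi$ be a germ on $X\times X'$ at a point of $\hat K$. If $\phi(p'(x'),x')\in I'$, then $\phi(p'(p(x)),p(x))\in I$, and therefore $\phi(x,p(x))\in I$. By symmetry,
\begin{equation}\label{eq:ideals}
\phi(x,p(x))\in I\iff\phi(p'(x'),x')\in I'.
\end{equation}

By hypothesis there is a vector bundle $E$ over a neighbourhood of $\hat K$ such that both $E\oplus TX$ and $E\oplus TX'$ are trivial. Let $Y$ be its total space. The submersion $Y\to X$ has the section $x\mapsto(x,p(x),0)$, along which the vertical bundle is the trivial bundle $TX'\oplus E$. A fibrewise exponential map therefore identifies $(Y,\hat K)$ with $(X\times\R^k,K\times0)$ over $X$, taking the section to $\{u=0\}$. In the same way $(Y,\hat K)\cong(X'\times\R^{k'},K'\times0)$ over $X'$.

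By \eqref{eq:ideals}, the ideals $(I,u)$ and $(I',u')$ correspond to the same ideal $\cJ$ on $Y$. It contains the components of $x'-p(x)$ and the functions $(\partial_jf')\circ p$. Taylor's formula gives $f'(x')-f'(p(x))\in\cJ^2$, and so
\[
(f'+|u'|^2)-(f+|u|^2)\in\R+\cJ^2 .
\]
The two stabilisations thus induce the same critical structure on $(Y,\hat K)$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Boundary value problems with non-isolated solutions}

A Lagrangian boundary value problem for a symplectic map asks for the intersection of its graph $\Lambda$ with a Lagrangian submanifold $X$ of the product, which encodes the boundary condition \cite[Section 4]{Offen}. Theorems \ref{thm:main} and \ref{thm:param} classify these problems, up to contact equivalence, near any compact set $K$ of solutions. The space $T_zX\cap T_z\Lambda$ consists of the solutions of the linearised problem. When its dimension is constant, no stabilisation is needed.

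\begin{corollary}
If $\dim(T_zX\cap T_z\Lambda)$ is constant on $K$, then $(X,\Lambda,K)$ has a generating function.
\end{corollary}

\begin{proof}
Work in $T^*X$ and fix a Riemannian metric. By hypothesis, the momenta $\xi$ of the vectors $(v,\xi)\in T\Lambda|_K$ form a vector bundle over $K$. Since $T_z\Lambda$ is Lagrangian, $\langle\xi,v\rangle$ depends only on $\xi$. It is a continuous quadratic form on this bundle, so $|\langle\xi,v\rangle|\le C|\xi|^2$ for some $C$. Let $A$ be $C+1$ times the dual metric. If $(-A\xi,\xi)\in T_z\Lambda$, then $\xi=0$. Hence $\Phi_A(\Lambda)$ is a graph near $K$, and Proposition \ref{prop:exact} finishes the proof.
\end{proof}

The hypothesis holds if $K$ is an orbit of a compact symmetry group. It also holds for periodic boundary conditions if $K$ is a closed orbit of an autonomous Hamiltonian system, since the linearised period maps at different points of the orbit are conjugate. In both cases, however degenerate the orbit, the problem is described along all of $K$ by one function $f$. Its contact class is determined by $J_f$ and the class of $f$ modulo $J_f^2$.

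\begin{thebibliography}{99}

\bibitem{Auyeung} S.~Auyeung, \emph{Local Lagrangian Floer homology of quasi-minimally degenerate intersections}, arXiv:2109.03679.

\bibitem{BBJ} C.~Brav, V.~Bussi and D.~Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. \textbf{32} (2019); arXiv:1305.6302.

\bibitem{Bussi} V.~Bussi, \emph{Categorification of Lagrangian intersections on complex symplectic manifolds using perverse sheaves of vanishing cycles}, arXiv:1404.1329.

\bibitem{Chaperon} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984).

\bibitem{CS} S.~Courte and V.~Shende, \emph{A topological classification of generating functions}, arXiv:2606.00687.

\bibitem{FKLZ} M.~Farber, T.~Kappeler, J.~Latschev and E.~Zehnder, \emph{Smooth Lyapunov 1-forms}, Enseign. Math. \textbf{50} (2004); arXiv:math/0304137.

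\bibitem{FengXiong} D.-J.~Feng and Y.~Xiong, \emph{Affine embeddings of Cantor sets and dimension of $\alpha\beta$-sets}, Israel J. Math. \textbf{226} (2018).

\bibitem{Giroux} E.~Giroux, \emph{Formes g\'en\'eratrices d'immersions lagrangiennes dans un espace cotangent}, in: G\'eom\'etrie symplectique et m\'ecanique, Lecture Notes in Math. 1416, Springer, 1990.

\bibitem{Godement} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Contact equivalence for Lagrangian manifolds}, Adv. Math. \textbf{15} (1975), 375--387.

\bibitem{HHR} B.~Hennion, J.~Holstein and M.~Robalo, \emph{Gluing invariants of Donaldson--Thomas type, Part I: the Darboux stack}, arXiv:2407.08471.

\bibitem{Joyce} D.~Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. \textbf{101} (2015); arXiv:1304.4508.

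\bibitem{Latour} F.~Latour, \emph{Transversales lagrangiennes, p\'eriodicit\'e de Bott et formes g\'en\'eratrices pour une immersion lagrangienne dans un cotangent}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991).

\bibitem{Offen} C.~Offen, \emph{Local intersections of Lagrangian manifolds correspond to catastrophe theory}, arXiv:1811.10165.

\bibitem{Pozniak} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2, vol. 196, 1999.

\bibitem{Weinstein} A.~Weinstein, \emph{Lectures on symplectic manifolds}, CBMS Regional Conference Series in Mathematics 29, Amer. Math. Soc., 1977.

\bibitem{Yomdin} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\end{thebibliography}

\end{document}
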